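\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}
\def\eps{\varepsilon}
\def\F{\mathcal F}
\def\Fix{\mathrm{Fix}}

\begin{document}
\title{Fixation probabilities of weakly selected alleles and mutators\\ in a rapidly adapting population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Moran population of size $N$ in which beneficial mutations of effect $s$ arise at rate $\mu$ per individual, so often that many of them are spreading at once. One randomly chosen individual receives an allele that changes its fitness by $\sigma$ and multiplies its mutation rate by $r$. Let $p_N$ be the probability that this allele takes over the population. Under suitable conditions on the parameters, we prove that, up to terms of smaller order,
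$$\log (Np_N) = \frac{\log(s/\mu)}{s}\,\sigma+\frac{2\log N}{\log(s/\mu)}\,\log r .$$
When both terms stay bounded, this gives the exact asymptotics of $p_N$. The result confirms predictions of Good and Desai (2014, 2016).
\end{abstract}

\section{Introduction}

A basic quantity in population genetics is the probability that an allele carried by one individual eventually spreads to everyone. Suppose the allele changes fitness by $\sigma$ and nothing else is under selection. Then the answer goes back to Haldane \cite{hal27} and Kimura \cite{kim62}. In a Moran population of size $N$ it is approximately $\sigma/(1-e^{-N\sigma})$, so selection matters as soon as $|\sigma|$ exceeds $1/N$.

This formula fails in a large asexual population that is adapting quickly. There a new allele is lost unless it arises in one of the very fittest individuals, and its descendants keep acquiring beneficial mutations faster than their competitors. Harmful alleles can then be carried to fixation by good backgrounds. An allele with no direct effect on fitness can also be favored because it raises the mutation rate. Such alleles are called mutators, and they have been seen to take over laboratory populations \cite{sgl97}.

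We work with the following model. There are $N$ individuals. Each has a \emph{class} $j\ge0$, which is its number of beneficial mutations, and an \emph{allele} $i\in\{0,1\}$. Individuals with allele $1$ are called \emph{carriers}. Let $X_j^i(t)$ be the number of individuals with class $j$ and allele $i$ at time $t$, and put
$$X_j=X_j^0+X_j^1,\qquad m(t)=\frac1N\sum_{j,i}\Big(j+\frac{i\sigma}{s}\Big)X_j^i(t),\qquad G_j(t)=s(j-m(t)).$$
An individual with class $j$ and allele $i$ has fitness $\max\{0,1+G_j(t)+i\sigma\}$. It moves to class $j+1$ at rate $\mu_i$, where $\mu_0=\mu$ and $\mu_1=r\mu$. At rate one it is replaced by a copy of an individual drawn from the whole population with probability proportional to fitness. At time $0$ everyone has class $0$ and allele $0$. At a deterministic time $t_N$, one uniformly chosen individual becomes a carrier. Let $\Fix$ be the event that eventually all individuals are carriers, and let $p_N=P(\Fix)$.

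Without carriers, this is the model of Desai and Fisher \cite{df07}, in the form studied by Schweinsberg \cite{schI,schII}. Rigorous results on its speed and shape were obtained in \cite{schI}, and for related models in \cite{dm11,kelly,yec10}. In \cite{schII}, its genealogy was shown to converge to the Bolthausen-Sznitman coalescent, as predicted in \cite{dwf13,nh13}.

Fixation probabilities in such populations have been studied extensively by nonrigorous methods; see, for example, \cite{fis13,grbhd12,ssml11}. Good and Desai \cite{gd14} predicted that for an allele of small effect, $Np_N$ depends exponentially on $\sigma$. In \cite{gd16} they predicted that for a mutator, $Np_N$ grows like a high power of $r$. The rigorous results we know of treat one selected allele in an otherwise neutral population, as in \cite{bgpw21}, or a bounded number of competing sweeps, as in \cite{cey12,pit}. Here we prove both predictions in a regime where the number of overlapping sweeps tends to infinity.

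Section \ref{mainsec} contains the assumptions and the main theorem, and section \ref{heursec} explains why the theorem should hold. Section \ref{wavesec} controls the motion of the population, and section \ref{roughsec} gives a rough bound on fixation probabilities. Section \ref{stepsec} contains the main calculation. The proof is completed in section \ref{endsec}.

\section{Assumptions and Main Result}\label{mainsec}

The parameters $s,\mu,\sigma,r$ depend on $N$, and all limits are as $N\to\infty$. We assume $0<\mu<s$ and $r>0$, and define
\begin{equation}
\ell=\log(s/\mu),\qquad k=\frac{\log N}{\ell},\qquad a=\frac{\ell}{s}.
\end{equation}
The fittest individuals are about $2k$ classes ahead of the mean, and $a$ is the time scale on which lineages coalesce. We make the following assumptions.

\medskip
{\bf A1}: $k\to\infty$ and $\log(1/s)=o(\ell)$.

{\bf A2}: $k\log k=o(\ell)$.

{\bf A3}: $sk\to0$.

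{\bf A4}: $\sigma=o(s)$ and $\log r=o(\ell/k)$.

{\bf A5}: $t_N/a\to\infty$ and $\log(t_N/a)=o(\ell)$.

\medskip
\noindent Assumptions A1--A3 follow from the three assumptions of \cite{schI,schII}. They hold, for instance, when $s=1/\log N$ and $\mu=\exp(-(\log N)^{2/3})$. Since $\ell/k\to\infty$, A4 allows any fixed $r$. Assumption A5 gives the population time to reach its steady speed. Put
\begin{equation}
\gamma=a\sigma+2k\log r,\qquad \Gamma=a|\sigma|+k|\log r|.
\end{equation}

\begin{Theo}\label{main}
Assume A1--A5. Then
$$\log(Np_N)=\gamma+o(1+\Gamma).$$
\end{Theo}

The following special cases are immediate. In the third, $v=2k/a$ is the rate at which the population accumulates beneficial mutations.

\begin{Cor}
Assume A1--A3 and A5.
\begin{enumerate}
\item If $a\sigma\to\gamma_1\in\mathbb R$ and $k\log r\to\gamma_2\in\mathbb R$, then $Np_N\to e^{\gamma_1+2\gamma_2}$.
\item If $\sigma=0$ and $r\neq1$ is fixed, then $Np_N=r^{(2+o(1))k}$.
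\item Fix $r>1$ and $\lambda\ge0$, and let $\sigma=-\lambda v\log r$. Then $Np_N\to\infty$ if $\lambda<1$, and $Np_N\to0$ if $\lambda>1$.
\end{enumerate}
\end{Cor}

When $\Gamma\to\infty$, the theorem determines $\log(Np_N)$ only up to an error $o(\Gamma)$. Alleles with $|\sigma|$ comparable to $s$ are not covered.

\section{Heuristics and Background}\label{heursec}

\subsection{A heuristic argument for Theorem \ref{main}}

Suppose class $j$ is the best one present, and let $q\approx2k$. Class $j$ grows at rate about $s(q-1)$, and class $j+1$ will grow at rate about $sq$. Mutations into class $j+1$ therefore occur at a rate proportional to $e^{s(q-1)t}$, and a successful one at time $t$ founds a family of size proportional to $e^{-sqt}$. It follows that the number of families larger than $y$ is proportional to $y^{-\alpha}$, where $\alpha=1-1/q$. This heavy tail, produced by unusually early mutations, is the mechanism behind the multiple mergers in \cite{dwf13,schII}. It also determines fixation probabilities.

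Let $x$ and $x'$ be the fractions of carriers in classes $j$ and $j+1$, and define
\begin{equation}
\Phi_c(x)=\frac{cx}{cx+1-x}.
\end{equation}
First take $\sigma=0$. The family sizes of carriers and noncarriers form independent Poisson processes, with intensities in the ratio $rx:(1-x)$. Multiplying the sizes of the carrier families by $c$ multiplies their intensity by $c^\alpha$. The chance that an individual drawn after this reweighting is a carrier is therefore
$$E[\Phi_c(x')\,|\,x]=\Phi_{rc^\alpha}(x).$$
This is a form of an identity for the generalized arcsine laws of Lamperti \cite{lam58}. One step takes time $a/q$, so direct selection replaces $c$ by $ce^{\sigma a/q}$.

Iterating $c\mapsto r(ce^{\sigma a/q})^\alpha$ drives $\log c$ to approximately $\gamma$, whatever the starting value. The fixation probability should thus be $\Phi_{e^\gamma}(x)$. Formulas of this logistic type are known in the nonrigorous literature; see \cite{hal18}. For a uniformly chosen individual, $x$ is small and has mean $1/N$, which gives $p_N\approx e^\gamma/N$.

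\subsection{Comparison with the classical formula}

Theorem \ref{main} shows that selection on the allele is ineffective unless $|\sigma|$ is at least of order $1/a$, which is far larger than $1/N$. The result is not Kimura's formula with a reduced population size. That formula would make $Np_N$ grow linearly in $\sigma$ when $a\sigma$ is large, whereas the growth is exponential. Similarly, when sweeps occur one at a time, a mutator gains a factor of about $r$ by producing the next sweep. Here it gains this factor in each of about $2k$ effective rounds.

\subsection{Comparison with the methods of \cite{schI,schII}}

We take from \cite{schII} the plan of following the population one class at a time and treating the early mutants in a new class as a branching process. The linear martingales and the delay equation that we use appear in \cite{schI}; see also \cite{dm11}. We cannot quote the results of those papers, because the carriers change the dynamics and because $p_N$ is roughly of order $1/N$. Every error must either have probability much smaller than $1/N$ or be proportional to the share of the carriers. For this reason we replace couplings by a generating function calculation, and we prove all the estimates that we need.

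\section{The motion of the population}\label{wavesec}

\subsection{Notation and basic estimates}

Let $z=s/\mu=e^\ell$ and $\hat r=\max\{r,1/r\}$. Considering $k\le\sqrt\ell$ and $k>\sqrt\ell$ separately, A2 gives $k\log\ell=o(\ell)$. We can therefore choose $\eps=\eps_N\to0$ such that
\begin{equation}\label{epsdef}
\eps\ell\ \ge\ k\log\ell+\ell/k+\log(1/s)+\log(t_N/a)+\Gamma .
\end{equation}
Let $\kappa=\sqrt\eps$. We always take $N$ large, and $C$ denotes a constant that may change from line to line. We write
$$A\lesssim B\quad\text{if}\quad A\le z^{C\eps}B,$$
and $A\asymp B$ if $A\lesssim B\lesssim A$. Thus $A\lesssim z^{-\kappa}$ implies $A\to0$. All $o(\cdot)$ and $O(\cdot)$ terms have deterministic bounds that are uniform in the time and the class. The natural filtration is $(\F_t)$. Put
$$\omega=\frac{z}{\hat r\ell},\quad \beta=|\sigma|+\frac{10s}{\ell},\quad K_0=\frac{40\ell\log N}{s},\quad K=\lceil 8K_0\rceil,\quad H=t_N+2a(\log N)^2 .$$
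By (\ref{epsdef}), each of $1/s$, $H$, $K$, $k^{Ck}$, $(\hat r\ell)^{Ck}$, $e^{C\beta a}$ and $z^{C/k}$ is $\lesssim1$. Also $\hat r\ell e^{\beta a/k}\le z^{C\eps/k}$ and $\beta=o(s)$. Define
$$A_j(t)=\sum_{d\ge0}\omega^{-d}X_{j-d}(t).$$
Call a mutation \emph{$y$-premature} if it produces the first individual ever seen in some class $j+1$, at a time when class $j$ has at most $y$ members. Such mutations occur at rate at most $\mu\hat ry$.

Let $C_0\ge1$ be an absolute constant, to be chosen in Proposition \ref{zeta}. Consider the following statements about a time $t$, for all $j$ and all $u\le t$.
\begin{enumerate}
\item[(P1)] The classes occupied at time $t$ differ by at most $C_0k$.
\item[(P2)] $m(t)\ge m(u)-1$.
\item[(P3)] $X_j(t)-X_j(u)\ge\int_u^t\big((G_j-\beta)X_j+\mu X_{j-1}/(2\hat r)\big)\,dv-K_0$.
\item[(P4)] $A_j(t)-A_j(u)\le\int_u^t\min\{G_j+\beta,2C_0sk\}A_j\,dv+K_0$.
\item[(P5)] At most $40k$ mutations up to time $t$ are $z^{1/2}$-premature.
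\item[(P6)] If $u$ is a multiple of $a$ and $u+a\le t$, then no class $j\le m(u)-15k$ is occupied at time $t$.
\end{enumerate}
Let $\zeta$ be the first time at which one of them fails, or $H$ if none fails earlier. Under (P1), every occupied class has $|G_j|+\beta\le2C_0sk$. By A3, all fitnesses then lie in $[1/2,3/2]$, and they sum to $N$. Births and deaths consequently give $X_j^i$ the drift $(G_j+i\sigma)X^i_j$.

\begin{Lemma}\label{basic}
With probability at least $1-N^{-10}$, statements (P2)--(P6) hold up to and including the first failure of (P1), or up to time $H$ if that comes first.
\end{Lemma}

\begin{proof}
Stop the process when (P1) fails. If $\mathcal M$ is a martingale with jumps bounded by $1$ and $0<\lambda\le1$, then $\exp(\lambda\mathcal M-\lambda^2\langle\mathcal M\rangle)$ is a supermartingale. Hence, for fixed $u$,
\begin{equation}\label{expo}
P\big(\mathcal M(t)-\mathcal M(u)>\lambda(\langle\mathcal M\rangle(t)-\langle\mathcal M\rangle(u))+y/\lambda\text{ for some }t\ge u\big)\le e^{-y}.
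\end{equation}
The drift of $sm$ is the variance of fitness plus a nonnegative mutation term. The jumps of $m$ are $O(k/N)$ and occur at rate at most $2N$. By (\ref{expo}), its martingale part stays in $[-1/4,1/4]$ except with probability $N^{-20}$. This gives (P2).

Let $I\ge\mu X_{j-1}/\hat r$ be the rate of mutations into class $j$. Then $X_j$ has drift at least $(G_j-|\sigma|-\mu\hat r)X_j+I$ and quadratic variation rate at most $3X_j+I$. Since $\mu\hat r\omega=s/\ell$, the process $A_j$ has drift at most $\sum_d(G_{j-d}+|\sigma|+s/\ell)\omega^{-d}X_{j-d}$ and quadratic variation rate at most $3A_j$. Apply (\ref{expo}) with $\lambda=s/\ell$ and $y=30\log N$, for $j\le N$ and for $u$ in a grid of mesh $N^{-2}$. Except with probability $N^{-15}$, fewer than $N$ mutations occur by time $H$ and no grid cell contains more than $20$ events. A union bound gives (P3) and (P4).

The number of mutations in (P5) is dominated by a Poisson variable with mean $\mu\hat rz^{1/2}H\le z^{-1/3}$. It exceeds $40k$ with probability at most $z^{-40k/3}\le N^{-13}$.

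Finally, while (P2) holds, the number of individuals in the classes $j\le m(u)-15k$ has growth rate at most $-14sk$ after time $u$. Its mean at time $u+a$ is at most $Ne^{-14ska}=N^{-13}$, and once it is zero it stays zero. This gives (P6).
\end{proof}

For $u\le t<\zeta$, Gronwall's inequality applied to (P3) and (P4) gives
\begin{align}
X_j(t)&\ge(X_j(u)-K_0)\exp\Big(\int_u^t(G_j-\beta)\,dv\Big)\quad\text{if $G_j\ge\beta$ on $[u,t]$},\label{low}\\
A_j(t)&\le(A_j(u)+K_0)\exp\Big(\int_u^t\min\{(G_j+\beta)^+,2C_0sk\}\,dv\Big).\label{up}
\end{align}

\begin{Lemma}\label{cascade}
Let $\Delta=1/(8C_0sk)$ and $B=8\hat r/(\mu\Delta)$, so that $z\le B\le z^{1+C\eps/k}$. If $u+\Delta<\zeta$, $L\ge K$ and $X_j(u)\ge BL$, then $X_{j+1}\ge L$ at some time in $[u,u+\Delta]$.
\end{Lemma}

\begin{proof}
Let $t\in[u,u+\Delta]$. Apply (P3) from the last time before $t$ at which $X_j$ was at least $X_j(u)$. This gives $X_j(t)\ge\frac34X_j(u)-K_0-1\ge X_j(u)/2$. If $X_{j+1}<L$ throughout the interval, then (P3) gives
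$$X_{j+1}(u+\Delta)\ge\frac{\mu\Delta BL}{4\hat r}-\frac L4-K_0>L,$$
which is a contradiction.
\end{proof}

\subsection{The leading class}

Let $J(t)$ be the highest class that has had at least $K$ members at some time up to $t$. Let $\tau_j=\inf\{t:J(t)\ge j\}$, and define
$$Q(t)=J(t)-m(t),\qquad n(t)=\exp\Big(\int_{\tau_{J(t)}}^tG_{J(t)}(v)\,dv\Big).$$

\begin{Lemma}\label{struct}
Let $1/s\le t<\zeta$ and write $J=J(t)$.
\begin{enumerate}
\item For $j\le J+1$, we have $A_j(t)\lesssim z^{J+1-j}$.
\item We have $2k/3\le Q(t)\le C_0k+1$.
\item We have $X_J(t)\ge K/2$, $t-\tau_J\le2a/k$ and $n(t)\le z^{1+C\eps/k}$.
\item If $\tau_J>1/s$, then $A_J(\tau_J)\lesssim1$ and $X_J(t)\asymp A_J(t)\asymp n(t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part 1 is trivial if $J+1-j>k$, because $z^k=N$. Otherwise let $u=t-1/s$. For $d\le2k$ we have $X_{j-d}(u)<KB^{J+1-j+d}$. If not, repeated use of Lemma \ref{cascade} would bring class $J+1$ to size $K$ by time $t$. The terms with $d>2k$ contribute at most $1$ to $A_j(u)$. Hence $A_j(u)\lesssim z^{J+1-j}$, and part 1 follows from (\ref{up}).

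By part 1 and (P1), at most $N/z$ individuals have class at least $J+3-k$. Using (P1) again, $Q(t)\ge k-5$. By (P2), $G_J\ge s(k-6)$ on $[\tau_J,t]$, so (\ref{low}) gives
\begin{equation}\label{XJ}
X_J(v)\ge\frac K2\exp\Big(\int_{\tau_J}^v(G_J-\beta)\Big)\qquad\text{for }v\in[\tau_J,t].
\end{equation}
In particular class $J$ is occupied, which completes part 2. By Lemma \ref{cascade}, the exponential in (\ref{XJ}) is less than $2B$ for $v\le t-\Delta$. This gives part 3.

Applying part 1 just before $\tau_J$, and recalling that higher classes then have fewer than $K$ members, we get $A_J(\tau_J)\lesssim1$. The rest of part 4 follows from (\ref{up}) and (\ref{XJ}).
\end{proof}

\begin{Prop}\label{zeta}
For a suitable absolute constant $C_0$, we have $P(\zeta<H)\le N^{-10}$.
\end{Prop}

\begin{proof}
By Lemma \ref{basic}, it suffices to show that (P1) cannot be the first statement to fail. One event widens the range of occupied classes by at most one. So it is enough to bound this range before time $\zeta$ by $C_1k$, where $C_1$ does not depend on $C_0$. Within this proof, all constants are independent of $C_0$.

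For $j\ge2k$ we have $A_j(0)\le1$, so (\ref{up}) gives $X_j\lesssim1$ on $[0,1/s]$. By (P5), no class above $43k$ appears by time $1/s$. At any time $t$, every class above $J(t)+1$ that has appeared was created by a $z^{1/2}$-premature mutation. So the highest class is at most $J(t)+41k$.

Suppose $\tau_j>1/s$ and the creation of class $j+1$ is not $z^{1/2}$-premature. Then $n$ exceeds $z^{1/3}$ before time $\tau_{j+1}$, by part 4 of Lemma \ref{struct}. Therefore, for $1/s\le u\le t<\zeta$,
\begin{equation}\label{count}
J(t)-J(u)\le41k+\frac3a\int_u^tQ(v)\,dv .
\end{equation}

Fix $u\ge1/s$ and let $j=J(u)$. Let $u'>u$ be the first time at which $m\ge j-k/2$. Since $X_j\le N$, inequality (\ref{low}) shows that for $t\le u'$ with $t<\zeta$, we have $\int_u^tG_j\le2\log N$ and $t-u\le4a$. Write $Q=(J-j)+G_j/s$ in (\ref{count}) and apply Gronwall's inequality. This gives $J(t)-j\le C_2k$ for such $t$, where $C_2=47e^{12}$. Hence $Q(t)\le Q(u)+C_2k+1$ for such $t$, and $Q(u')\le(C_2+1)k$ if $u'<\zeta$. Starting from $u=1/s$ and iterating, we get $Q\le(2C_2+2)k$ on $[1/s,\zeta)$.

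By (\ref{count}), $J$ therefore increases by $O(k)$ in any time interval of length $2a$. By (P6), the lowest occupied class at time $t$ is at least $J(t)-O(k)$. This proves the required bound.
\end{proof}

\subsection{The lead in the absence of premature mutations}

Let $R$ be the time of the first $z^{1-\kappa}$-premature mutation, and let $\zeta^*=\zeta\wedge R$. Then
\begin{equation}\label{PR}
P(R\le H)\le\mu\hat rz^{1-\kappa}H\lesssim z^{-\kappa}.
\end{equation}
Before time $\zeta^*$, no class above $J+1$ has appeared, so $J$ has jumps of size one. By Lemma \ref{struct}, if $1/s<\tau_j<\tau_{j+1}<\zeta^*$, then
\begin{equation}\label{nend}
z^{1-2\kappa}\le n(\tau_{j+1}-)\lesssim z .
\end{equation}

\begin{Prop}\label{lln}
For $t_N-2a\le t<\zeta^*$, we have $Q(t)=(2+o(1))k$.
\end{Prop}

\begin{proof}
We first note three facts about times $2/s+Ca\le u\le t<\zeta^*$ with $t-u=O(a)$. By (\ref{nend}),
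\begin{equation}\label{f1}
J(t)-J(u)=\frac{1+o(1)}a\int_u^tQ(v)\,dv+O(1).
\end{equation}
Next, apply (\ref{low}) to class $J(u)$ until its growth rate $G_{J(u)}$ first drops to $\beta$. After that time the rate is at most $\beta+s$, by (P2). Since $sa=o(\log N)$, we get
\begin{equation}\label{f2}
\int_u^ts(J(u)-m(v))\,dv\le(1+o(1))\log N.
\end{equation}
Finally, by (P1), some class $j\ge m(t)-2$ has at least $N/(Ck^2)$ members at time $t$. By Lemma \ref{struct}, $t-\tau_j=O(a)$ and $A_j(\tau_j)\lesssim1$. By (P2), $G_j\ge-3s$ up to time $t$. So (\ref{up}) shows that
\begin{equation}\label{f3}
\text{equality holds in (\ref{f2}) for }u=\tau_j,\text{ where }J(u)=j\ge m(t)-2 .
\end{equation}

Suppose the proposition is false. Then along a subsequence there are sample paths and times $t^*\in[t_N-2a,\zeta^*)$ such that $Q(t^*)/k$ stays away from $2$. For $t\le0$, consider
$$\frac{J(t^*+at)-J(t^*)}k\qquad\text{and}\qquad\frac{m(t^*+at)-J(t^*)}k .$$
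Recall that $t^*/a\to\infty$. By (\ref{f1}) and (P2), along a further subsequence the first function converges locally uniformly on $(-\infty,0]$ to a Lipschitz function $\hat J$. The second converges almost everywhere to a nondecreasing function $\hat m$. The function $q=\hat J-\hat m$ is bounded and at least $2/3$, and $\hat J'=q$.

By (\ref{f2}) and (\ref{f3}), for each $t\le0$ the function $u\mapsto\int_u^t(\hat J(u)-\hat m(v))\,dv$ has maximum $1$ on $(-\infty,t]$. Its derivative is $(t-u-1)q(u)$, so the only maximizer is $u=t-1$. Thus
\begin{equation}\label{delay}
\int_{t-1}^t\hat m(v)\,dv=\hat J(t-1)-1 .
\end{equation}
Differentiating gives $\hat m(t)=\hat J(t-1)$, and so $q(t)=\int_{t-1}^tq$, for almost every $t$. We take the continuous version of $q$. Let $\nu$ be the uniform law on $[0,1]$. Then $q=q*\nu^{*h}$ for all $h$, and the total variation distance between $\nu^{*h}$ and any fixed translate of it tends to zero as $h\to\infty$. Hence $q$ is constant, and (\ref{delay}) gives $q=2$.

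It remains to consider the endpoint. By (P2), the lower limit of $(m(t^*)-J(t^*))/k$ is at least $\hat m(0-)=-2$. By (\ref{f3}) and the uniqueness of the maximizer, the upper limit is at most $\hat J(-1)=-2$. So $Q(t^*)/k\to2$, which is a contradiction.
\end{proof}

\section{A rough bound on the probability of survival}\label{roughsec}

For $t_N\le t<\zeta$, we measure the share of allele $i$ by
$$S^i(t)=\frac1{n(t)}\sum_j\omega^{j-J(t)}X_j^i(t),\qquad \bar S(t)=\min\{1,S^1(t)\}.$$
Let $H'=t_N+a(\log N)^2$. The next lemma holds whether or not premature mutations occur.

\begin{Lemma}\label{rough}
Let $T\le T'$ be stopping times with values in $[t_N,H']$. On $\{T<\zeta\}$,
\begin{align}
P(\zeta=H\text{ and allele $i$ is present at time }H\,|\,\F_T)&\lesssim S^i(T),\label{r1}\\
E[\bar S(T');\,T'<\zeta\,|\,\F_T]&\lesssim\bar S(T).\label{r2}
\end{align}
\end{Lemma}

\begin{proof}
Let $\delta=z^{-C_3\eps}$, where $C_3$ is a large constant. We may assume that $S^i(T)<\delta$. Let $T_\delta$ be the first time after $T$ at which $S^i\ge\delta$.

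Before time $T_\delta\wedge\zeta$, any class $j$ containing allele $i$ satisfies $\omega^{j-J}<\delta n<\omega$. Thus $j\le J$, and $j\le J-1$ whenever $n\le1/\delta$. Hence $\sum_j\omega^jX_j^i$ has growth rate at most $G_J+\beta-s\mathbf 1_{\{n\le1/\delta\}}$. It follows that $S^i(t)e^{-D(t)}$, stopped at $T_\delta\wedge\zeta$, is a supermartingale, where
$$D(t)=\int_T^t\big(G_{J(v)}(v)+\beta-s\mathbf 1_{\{n(v)\le1/\delta\}}\big)\,dv-(J(t)-J(T))\log\omega-\log\frac{n(t)}{n(T)} .$$

Consider the change in $D$ from one jump of $J$ to the next, and suppose that the latter jump has size $h$. If $n$ stays below $1/\delta$ in between, the change is at most $-h\ell/2$. Otherwise $n$ spends time at least $\log(1/\delta)/(2C_0sk)$ below $1/\delta$. By part 3 of Lemma \ref{struct}, the change is then at most
$$\frac{C\eps\ell}k-\frac{C_3\eps\ell}{2C_0k}-(h-1)\log\omega .$$
This is at most $-h$ if $C_3$ is large. The incomplete intervals at the two ends obey the same bound without the term involving $C_3$. Therefore
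$$D(t)\le C\eps\ell-(J(t)-J(T))\qquad\text{for }t<\zeta .$$
Optional stopping gives $P(T_\delta<\zeta\,|\,\F_T)\lesssim S^i(T)$, and it also gives (\ref{r2}).

If $\zeta=H$, then $J(H-)-J(T)\ge(\log N)^2$ by Lemma \ref{struct}. If allele $i$ is present at that time, then $S^i(H-)\ge N^{-C}$ by (P1). The conditional probability that both happen and $T_\delta\ge H$ is thus $\lesssim N^Ce^{-(\log N)^2}S^i(T)$. This proves (\ref{r1}).
\end{proof}

Now average over the choice of the first carrier. The classes above $J$ contain at most $CkK$ individuals, and $A_J\asymp n$. So on $\{t_N<\zeta\}$ we have $E[\bar S(t_N)\,|\,\F_{t_N-}]\lesssim1/N$. By (\ref{r2}), for any stopping time $T$,
\begin{equation}\label{share}
E[\bar S(T);\ t_N\le T\le H',\ T<\zeta]\lesssim1/N .
\end{equation}
We call a quantity \emph{negligible} if its absolute value is $\lesssim z^{-\kappa}/N$.

\begin{Lemma}\label{prem}
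The probability that $R\le H'$, $R<\zeta$, and the mutation at time $R$ occurs in a carrier is negligible. So is $P(\Fix,\,R\le H')$.
\end{Lemma}

\begin{proof}
Let $t_N\le t<\zeta^*$, and let $j\in\{J,J+1\}$ be the highest class that has appeared. Then $X_j^1\le\omega^{J-j}nS^1$. If $j=J$ and $X_j\le z^{1-\kappa}$, then $n\lesssim z^{1-\kappa}$. If $j=J+1$, then $n/\omega\lesssim1$. In both cases, carriers acquire $z^{1-\kappa}$-premature mutations at a rate $\lesssim z^{-\kappa}\bar S$. Integrating over time and using (\ref{share}) proves the first claim.

Noncarriers acquire such mutations at a rate $\lesssim z^{-\kappa}$, and these mutations do not change $\bar S$. Hence $E[\bar S(R);\,t_N<R\le H',\,R<\zeta]$ is negligible. By (\ref{PR}), so is $E[\bar S(t_N);\,R\le t_N<\zeta]$. The second claim now follows from (\ref{r1}) and Proposition \ref{zeta}.
\end{proof}

\section{Passing from one class to the next}\label{stepsec}

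Let $T_j$ be the first time at which $X_j\ge z^{1/2}$. Define
$$V_j^i=\sum_{d\ge0}\frac{(\mu_i/s)^d}{d!}X_{j-d}^i,\qquad x_j=\frac{V_j^1}{V_j^0+V_j^1}.$$
Thus $x_j$ is the fraction of carriers in class $j$, corrected for mutants that have yet to arrive from below.

Call a stopping time $T$ \emph{admissible} if, on $\{T<\zeta^*\}$, we have $t_N-a\le T\le H'-a$ and $z^{1/4}\le X_{J(T)}(T)\le z^{3/4}$. In this section we fix such a $T$, work on $\{T<\zeta^*\}$, and put
$$j=J(T),\qquad\theta_0=z/X_j(T)\in[z^{1/4},z^{3/4}].$$
Since $X_j\asymp n$ and $n$ is increasing on $[\tau_j,T]$, class $j+1$ has not appeared by time $T$. By (P1) and Lemma \ref{struct}, at time $T$,
\begin{equation}\label{xS}
V_j^0+V_j^1\asymp X_j,\qquad\text{and, if $T\ge t_N$,}\qquad x_j\asymp S^1,\quad 1-x_j\asymp S^0 .
\end{equation}
Estimate (\ref{xS}) also holds for class $j+1$ at time $T_{j+1}$, if $T_{j+1}<\zeta^*$.

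By Proposition \ref{lln}, $\log n$ increases at speed $(2+o(1))sk$. By (\ref{nend}), it returns to zero on reaching $(1+o(1))\ell$. It follows that $T_{j+1}\wedge\zeta^*\le T+a/k$. Moreover, if $T_{j+1}<\zeta^*$, then
\begin{gather}
z^{1/2-2\kappa}\theta_0\lesssim\exp\Big(\int_T^{T_{j+1}}G_{j+1}\Big)\lesssim z^{1/2}\theta_0,\label{growth}\\
T_{j+1}-T=(1+o(1))\,\frac a{2k}\quad\text{when }T=T_j .\label{dur}
\end{gather}
We now measure time from $T$, and write $T_+=T_{j+1}-T$. We also fix a deterministic $c>0$ with $|\log c|=O(\eps\ell)$. Constants may depend on this bound.

\subsection{Replacing the growth rate by a known function}

\begin{Lemma}\label{env}
There is an $\F_T$-measurable function $\bar G$ on $\mathbb R$, with $\bar G=(2+o(1))sk$ uniformly, such that with conditional probability at least $1-N^{-10}$,
$$|G_{j+1}(t)-\bar G(t)|\le1/z\qquad\text{for }0\le t<T_+\wedge\zeta^* .$$
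\end{Lemma}

\begin{proof}
During this period only the classes between $j-C_0k$ and $j+1$ are occupied. The vector of frequencies $X^i_{\cdot}/N$ has a drift that is a function of this vector, with Lipschitz constant $O(sk)$ for the $\ell^1$ norm. By (\ref{expo}), the martingale part of each coordinate stays below $N^{-1/3}$, except with probability $N^{-20}$. Introducing the first carrier changes the vector by $2/N$.

By Gronwall's inequality, up to time $a/k$ the frequencies stay within $Ckz^CN^{-1/3}$ of the solution of the corresponding differential equation. This solution is $\F_T$-measurable. Since $k\to\infty$, it determines $G_{j+1}$ to within $1/z$.

By Proposition \ref{lln}, $G_{j+1}$ lies in an interval $[(2-\eta)sk,(2+\eta)sk]$ with $\eta\to0$. On $[0,a/k]$, let $\bar G$ be the projection of our approximation onto this interval. Elsewhere, let $\bar G=2sk$.
\end{proof}

Let $\chi=G_{j+1}-\bar G$. Let $\varrho$ be the minimum of $T_+$, $\zeta^*$, and the first time at which $|\chi|>1/z$. For $i\in\{0,1\}$, define
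$$\bar G_i=\bar G+i\sigma\mathbf 1_{[0,a/k]},\qquad g_i(t)=\exp\Big(\int_0^t\bar G_i\Big),\qquad\Lambda_i(t)=\int_t^\infty\frac{1+\bar G_i(v)}{g_i(v)}\,dv .$$
By A3 and A4, uniformly in $t\in\mathbb R$,
\begin{equation}\label{Lam}
g_i\Lambda_i=\frac{1+o(1)}{2sk},\qquad-(\log\Lambda_i)'=(2+o(1))sk,\qquad\log\frac{\Lambda_1}{\Lambda_0}=o(1+\Gamma).
\end{equation}

\subsection{An approximate martingale}

Give the \emph{type} $\xi=(d,i)$ to an individual with class $j+1-d$ and allele $i$, where $0\le d\le C_0k+1$. Let $X_\xi$ be the number of individuals of type $\xi$. For each allele, consider the backward equations
\begin{equation}\label{back}
-w_{0,i}'=\bar G_iw_{0,i}-(1+\bar G_i)w_{0,i}^2,\qquad-w_{d,i}'=(\bar G_i-sd)w_{d,i}+\mu_iw_{d-1,i}\quad(d\ge1),
\end{equation}
together with their linearization
\begin{equation}\label{lin}
-u_{0,i}'=\big(\bar G_i-2(1+\bar G_i)w_{0,i}\big)u_{0,i},\qquad-u_{d,i}'=(\bar G_i-sd)u_{d,i}+\mu_iu_{d-1,i}\quad(d\ge1).
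\end{equation}
Given nonnegative weights $w$ and $u$, put
$$W=\sum_\xi X_\xi w_\xi,\qquad U=\sum_\xi X_\xi u_\xi,\qquad\Pi=\prod_\xi(1-w_\xi)^{X_\xi},\qquad\Psi=\Pi\sum_\xi\frac{X_\xi u_\xi}{1-w_\xi}.$$
Individuals in class $j+2$, which can appear only at time $R$, receive weight zero. Let $\mathcal A$ denote the generator of the population process.

\begin{Lemma}\label{gen}
Let $z^{-1/2}\le\rho\le1/2$. Suppose $w$ and $u$ solve (\ref{back}) and (\ref{lin}), with $w_{0,i}\le1/2$ and $w_{d,i}\le\rho$ for $d\ge1$. Then $|(\partial_t+\mathcal A)\Psi|\le C\rho U$ before time $\varrho$.
\end{Lemma}

\begin{proof}
The fitness of type $\xi=(d,i)$ is $b_\xi=1+\bar G_i-sd+\chi$, and $\sum_\xi b_\xi X_\xi=N$. An individual of type $\xi'$ is replaced by one of type $\xi$ at total rate $b_\xi X_\xi X_{\xi'}/N$. This multiplies $\Pi$ by $(1-w_\xi)/(1-w_{\xi'})$. Adding the mutations and using (\ref{back}), we get $(\partial_t+\mathcal A)\Pi=\Pi\mathcal E$, where
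$$\mathcal E=\sum_\xi X_\xi\frac{(\mu_i-\chi)w_\xi+\tilde b_\xi w_\xi^2}{1-w_\xi}-\frac1N\Big(\sum_\xi b_\xi X_\xi w_\xi\Big)\Big(\sum_\xi\frac{X_\xi w_\xi}{1-w_\xi}\Big).$$
Here $\tilde b_\xi=\chi$ if $d=0$, and $\tilde b_\xi=b_\xi$ otherwise.

Let $D_u$ denote the derivative with respect to $w$ in the direction $u$. Then $\Psi=-D_u\Pi$. Because $u$ solves (\ref{lin}), we may differentiate the identity above to get $(\partial_t+\mathcal A)\Psi=\Psi\mathcal E-\Pi D_u\mathcal E$. The quantities $\mu_i$, $|\chi|$ and $1/N$ are all at most $\rho$. Hence $|\mathcal E|\le C\rho(W+W^2)$ and $|D_u\mathcal E|\le C\rho U(1+W)$. The result follows because $\Pi\le e^{-W}$ and $\Psi\le2Ue^{-W}$.
\end{proof}

For $\theta>0$, differentiation shows that (\ref{back}) is solved by
\begin{equation}\label{sol}
\begin{split}
w_{0,i}(t,\theta)&=\frac{\theta}{g_i(t)(1+\theta\Lambda_i(t))},\\
w_{d,i}(t,\theta)&=\frac{\mu_i}{g_i(t)}\int_0^\infty e^{-sv}\,\frac{(\mu_i(1-e^{-sv})/s)^{d-1}}{(d-1)!}\,\frac{\theta}{1+\theta\Lambda_i(t+v)}\,dv .
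\end{split}
\end{equation}
Consequently $\partial_\theta w$ solves (\ref{lin}). Define
$$y_{d,i}(t)=\frac{(\mu_i/s)^d}{d!\,g_i(t)},\qquad Y^i(t)=\sum_dX_{d,i}(t)y_{d,i}(t)=\frac{V^i_{j+1}(t)}{g_i(t)} .$$
Since $\Lambda_i$ is decreasing, (\ref{sol}) gives
\begin{equation}\label{wy}
\frac{\theta y_{d,i}}{1+\theta\Lambda_i}\le w_{d,i}\le\theta y_{d,i},\qquad\frac{y_{d,i}}{(1+\theta\Lambda_i)^2}\le\partial_\theta w_{d,i}\le y_{d,i}.
\end{equation}
The drift of $Y^i$ is $(\chi-\mu_i)Y^i$. So, except for the introduction of the carrier, $e^{-t/z}Y^i(t)$ is a supermartingale up to time $\varrho$.

We now choose the weights. Let $\theta_-=z^{-1/10}\theta_0$ and $\theta_+=z^{C_4\eps}\theta_0$, where $C_4$ is a large constant. For $\theta\in[\theta_-,\theta_+]$, noncarriers receive the weights $w_{d,0}(t,\theta)$, and carriers receive the weights $w_{d,1}(t,c\theta)$. From the introduction of the carrier onward, we take
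$$u_{d,0}=0,\qquad u_{d,1}=\frac{\partial}{\partial\theta}\big[w_{d,1}(t,c\theta)\big].$$
If the carrier is introduced at a time $t_1=t_N-T>0$, then on $[0,t_1)$ we let $u_{\cdot,0}$ be the solution of (\ref{lin}) with $u_{d,0}(t_1-)=u_{d,1}(t_1)/N$. Averaging over the chosen individual shows that the conditional mean of $\Psi(t_1)$, given the past, is exactly $\Psi(t_1-)$. We write $U(t,\theta)$, $W(t,\theta)$ and $\Psi(t,\theta)$ for the resulting sums.

\begin{Lemma}\label{transfer}
Suppose either that $T>t_N$, or that $0<t_1\le a/k$ and $t_1<T_+$ whenever $T_{j+1}<\zeta^*$. Then the difference between
$$E\big[\Phi_{ce^{-\sigma T_+}}(x_{j+1}(T_{j+1}));\ T_{j+1}<\zeta^*\big]\qquad\text{and}\qquad E\Big[\int_{\theta_-}^{\theta_+}U(0,\theta)e^{-W(0,\theta)}\,d\theta;\ T<\zeta^*\Big]$$
is negligible.
\end{Lemma}

\begin{proof}
Let $F(t)=\int_{\theta_-}^{\theta_+}\Psi(t,\theta)\,d\theta$. We begin with some bounds.

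After the introduction, $\Psi$ is at most minus the $\theta$-derivative of the product over the carriers. So $0\le F\le1$. Also $U\le cY^1$ and $F\le2c\theta_+Y^1$, by (\ref{wy}).

Before the introduction, $u_{d,0}\lesssim N^{-1}\partial_\theta w_{d,0}$. This holds at time $t_1-$ by (\ref{sol}) and (\ref{Lam}). It propagates backward because both sides solve (\ref{lin}), which preserves order. So $U\lesssim Y^0/N$ and $\Psi\lesssim-N^{-1}\partial_\theta\Pi$, and hence $F\lesssim1/N$.

Let $Z=\theta_0Y^1$ after the introduction and $Z=\theta_0Y^0/N$ before it. We have $Y^i(0)\le(\mu_i/s)V_j^i(0)$. By (\ref{xS}), (\ref{share}) and the supermartingale property,
\begin{equation}\label{EZ}
E[Z(\tau)]\lesssim1/N\qquad\text{for all stopping times }\tau\le\varrho .
\end{equation}

By (\ref{Lam}) and (\ref{wy}), Lemma \ref{gen} applies with $\rho\lesssim z^{-1/4}$. Since $\int U\,d\theta\lesssim Z$ and $\varrho\le a/k\lesssim1$, the difference $E[F(\varrho)]-E[F(0)]$ is negligible. At time $0$, class $j+1$ is empty, so $|\Psi-Ue^{-W}|\le C\rho U$. Thus $E[F(0)]$ differs negligibly from the second expression in the lemma.

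We next show that $F(\varrho)$ contributes negligibly unless $\varrho=T_+<\zeta^*$. Stopping because of $\zeta$ or $\chi$ has probability at most $2N^{-10}$. If $R$ occurs before the introduction, we use $F\lesssim1/N$ and (\ref{PR}). If the mutation at time $R$ occurs in a carrier, we use $F\le1$ and Lemma \ref{prem}. If it occurs in a noncarrier after the introduction, then $F(R)\lesssim Z(R-)$. Such mutations have rate $\lesssim z^{-\kappa}$, so (\ref{EZ}) applies.

Finally, suppose $\varrho=T_+<\zeta^*$, and let $Y=cY^1(T_+)+Y^0(T_+)$. By (\ref{xS}) and (\ref{growth}),
$$1\lesssim\theta_0Y\lesssim z^{2\kappa},\qquad\theta_+\Lambda_i(T_+)\lesssim z^{-1/2+2\kappa}.$$
By (\ref{wy}), $\Psi(T_+,\theta)=cY^1e^{-\theta Y}+O(z^{-1/3}cY^1)$. If $C_4$ is large, then $\theta_+Y\ge z^\eps\ge\ell^2$, while $\theta_-Y\le z^{-1/20}$. Integrating over $\theta$ gives
$$|F(T_+)-cY^1/Y|\lesssim z^{-1/20}Z(T_+).$$
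Because $g_1(T_+)=e^{\sigma T_+}g_0(T_+)$, we have $cY^1/Y=\Phi_{ce^{-\sigma T_+}}(x_{j+1})$. One more use of (\ref{EZ}) completes the proof.
\end{proof}

\subsection{The effect of early mutations}

It remains to evaluate the integral in Lemma \ref{transfer}. Let $t_*=a/(40k)$ and
$$I_i(\theta)=\int_{-\infty}^\infty\frac{se^{-st}}{(1+\theta\Lambda_i(t))^2}\,dt .$$
The next lemma is the rigorous form of the scaling $c\mapsto c^\alpha$ from section \ref{heursec}.

\begin{Lemma}\label{scal}
The following hold uniformly for $z^{0.14}\le\theta\le z^{0.76}$ and $i\in\{0,1\}$.
\begin{enumerate}
\item We have $I_i(\theta)\ge z^{-1/k}/4$, and the times $t<t_*$ contribute at most $z^{-0.15}$ to $I_i(\theta)$.
\item For $t\ge t_*$ and $d\le C_0k+1$, we have $(1-e^{-st})^d=1-o(1/k)$.
\item We have
$$\log\frac{I_i(c\theta)}{I_0(\theta)}=-\frac{\log c}{2k}+o\Big(\frac{1+|\log c|+\Gamma}k\Big).$$
\end{enumerate}
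\end{Lemma}

\begin{proof}
By (\ref{Lam}), $\theta\Lambda_i(t)\le1$ for $t\ge a/k$, and $\theta\Lambda_i(t)\ge z^{0.08}e^{sk(t_*-t)}$ for $t\le t_*$. These bounds give part 1. Part 2 holds because $e^{-st_*}=e^{-\ell/(40k)}\le k^{-3}$, by A2.

By (\ref{Lam}), $\Lambda_0(t-t_-)\le c\Lambda_i(t)\le\Lambda_0(t-t_+)$ for all $t$, where
$$t_\pm=\frac{\log c\pm o(1+|\log c|+\Gamma)}{2sk}.$$
Replacing $\Lambda_0(t)$ by $\Lambda_0(t-t_\pm)$ multiplies $I_0(\theta)$ by $e^{-st_\pm}$. This gives part 3.
\end{proof}

\begin{Prop}\label{step}
For each constant $M$ there is a sequence $\eta\to0$ with the following property. Suppose $T=T_j>t_N$ is admissible and $|y|\le M\eps\ell$. Let
$$f_\pm(y)=y+\frac{\gamma-y}{2k}\pm\frac{\eta(1+|y|+\Gamma)}k .$$
Then, up to negligible errors, $E[\Phi_{e^y}(x_{j+1}(T_{j+1}));\,T_{j+1}<\zeta^*]$ lies between the two values of
$$E\big[\Phi_{\exp f_\pm(y)}(x_j(T_j));\ T_j<\zeta^*\big].$$
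\end{Prop}

\begin{proof}
Write $W(0,\theta)=W^0+W^1$ according to allele, so that $U(0,\theta)=\partial_\theta W^1$. Let $c_0=1$ and $c_1=c$. By (\ref{sol}) and parts 1 and 2 of Lemma \ref{scal},
\begin{equation}\label{dW}
\begin{split}
\partial_\theta W^i&=c_i\mu_i\int_0^\infty\frac{e^{-st}}{(1+c_i\theta\Lambda_i(t))^2}\sum_{d\ge0}X^i_{j-d}(0)\frac{(\mu_i(1-e^{-st})/s)^d}{d!}\,dt\\
&=(1+o(1/k))\,\frac{c_i\mu_i}s\,V_j^i(0)\,I_i(c_i\theta).
\end{split}
\end{equation}
By part 3 of that lemma, $\partial_\theta W^1$ lies between the two values of $\Phi_{c_\pm}(x_j)\,\partial_\theta W$, where
\begin{equation}\label{cpm}
\log c_\pm=\Big(1-\frac1{2k}\Big)\log c+\log r\pm o\Big(\frac{1+|\log c|+\Gamma}k\Big).
\end{equation}
By (\ref{wy}), $W(0,\theta_-)\lesssim z^{-1/10}$. By (\ref{dW}), $\partial_\theta W\gtrsim1/\theta_0$, so $W(0,\theta_+)\ge z^\eps$ if $C_4$ is large. Hence
\begin{equation}\label{mass}
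1-z^{-1/20}\le\int_{\theta_-}^{\theta_+}e^{-W}\partial_\theta W\,d\theta\le1 .
\end{equation}
The integral in Lemma \ref{transfer} therefore lies between $(1-z^{-1/20})\Phi_{c_-}(x_j)$ and $\Phi_{c_+}(x_j)$. The term $z^{-1/20}\Phi_{c_-}(x_j)$ has negligible mean, by (\ref{xS}) and (\ref{share}).

By (\ref{dur}), $\sigma T_+=a\sigma/(2k)+o(\Gamma/k)$. Since $\Phi_c$ is increasing in $c$, we get the upper and lower bounds from Lemma \ref{transfer} by taking $\log c=y+a\sigma/(2k)\pm o(\Gamma/k)$. Substituting into (\ref{cpm}) and using $a\sigma/(2k)+\log r=\gamma/(2k)$ gives the functions $f_\pm$.
\end{proof}

\subsection{The step during which the carrier appears}

Let $T^{(0)}$ be the first time after $t_N-0.3a/k$ at which $X_J\in[z^{1/4},z^{3/4}]$. Let $j_0=J(T^{(0)})$. In a time interval of length $0.3a/k$, the quantity $\log n$ travels a distance $(0.6+o(1))\ell$. So $T^{(0)}<t_N$ on $\{t_N<\zeta^*\}$. From time $T^{(0)}$ it must travel at least $(0.75-o(1))\ell$ to reach time $T_{j_0+1}$. So $T_{j_0+1}>t_N$ on $\{T_{j_0+1}<\zeta^*\}$. Thus Lemma \ref{transfer} applies with $T=T^{(0)}$. For $h\ge1$, define
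$$\phi_h(y)=E\big[\Phi_{e^y}(x_{j_0+h}(T_{j_0+h}));\ T_{j_0+h}<\zeta^*\big].$$

\begin{Prop}\label{first}
For $|y|=O(\eps\ell)$, we have $\log(N\phi_1(y))=y+o(1+|y|+\Gamma)$.
\end{Prop}

\begin{proof}
Take $T=T^{(0)}$, so that $j=j_0$, and let $i(t)=\mathbf 1_{\{t\ge t_1\}}$. Solving the linear equations (\ref{lin}) on $[0,t_1)$ and on $[t_1,\infty)$ gives
\begin{equation}\label{U0}
NU(0,\theta)=ce^{-\sigma t_1}\int_0^\infty\mu_{i(t)}e^{-st}\,\tilde V(t)f(t)\,dt,
\end{equation}
where
$$\tilde V(t)=\sum_{d\ge0}\frac{X_{j-d}(0)}{d!}\Big(\int_0^t\mu_{i(v)}e^{-sv}\,dv\Big)^d$$
and
$$f(t)=\begin{cases}(1+c\theta\Lambda_1(t))^{-2}&\text{if }t\ge t_1,\\[1mm](1+c\theta\Lambda_1(t_1))^{-2}\Big(\dfrac{1+\theta\Lambda_0(t_1)}{1+\theta\Lambda_0(t)}\Big)^2&\text{if }0\le t<t_1.\end{cases}$$

Let $\bar c=\exp(1+|\log c|+\Gamma)$, so that $1/\bar c\le c\Lambda_1/\Lambda_0\le\bar c$. Since $\Lambda_0$ is decreasing, in both cases
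$$(1+\bar c\theta\Lambda_0(t))^{-2}\le f(t)\le(1+\theta\Lambda_0(t)/\bar c)^{-2}.$$
By Lemma \ref{scal}, $\int_{t_*}^\infty se^{-st}f(t)\,dt=I_0(\theta)e^{o(\log\bar c)}$. Also $\tilde V\lesssim V_j^0(0)$, so the times $t<t_*$ contribute a fraction $o(1)$ of (\ref{U0}).

We next compare $\tilde V(t)$ with $V_j^0(0)$ for $t\ge t_*$. Let $d_0=\lceil\kappa k\rceil$. For $d<d_0$, the corresponding terms of the two sums agree up to a factor $(1+o(1))\hat r^{\pm d_0}=e^{o(1+\Gamma)}$. For the other terms we return briefly to the original time scale. Part 1 of Lemma \ref{struct} gives $A_{j-d_0}(\tau_j)\lesssim z^{d_0}$. Also $T-\tau_j\ge a/(9k)$, because $n(T)\gtrsim z^{1/4}$. So by (\ref{up}),
$$\sum_{d\ge d_0}\Big(\frac{\hat r}z\Big)^dX_{j-d}(T)\le\omega^{-d_0}A_{j-d_0}(T)\lesssim n(T)e^{-sd_0(T-\tau_j)}\lesssim z^{-\kappa/9}X_j(T).$$
Hence $\tilde V(t)=V_j^0(0)e^{o(1+\Gamma)}$ for $t\ge t_*$.

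The factors $e^{-\sigma t_1}$ and $\mu_{i(t)}/\mu$ are $e^{O(\Gamma/k)}$. Comparing (\ref{U0}) with (\ref{dW}), we obtain
$$NU(0,\theta)=c\,e^{o(\log\bar c)}\,\partial_\theta W(0,\theta).$$
Estimate (\ref{mass}) still holds, and $P(T<\zeta^*)\to1$. So the second expression in Lemma \ref{transfer} equals $N^{-1}ce^{o(\log\bar c)}$, which is much larger than any negligible quantity. Since $|\sigma T_+|\le\Gamma/k$, the result follows by taking $\log c=y\pm\Gamma/k$.
\end{proof}

\section{Completion of the proof}\label{endsec}

Let $h^*=\lceil6k\log\ell\rceil+1$ and $T^*=T_{j_0+h^*}$. By (\ref{dur}), the times $T_{j_0+h}$ with $h\le h^*$ are admissible. In particular, $T^*\ge\zeta^*$ implies that $\zeta<H$ or $R\le H'$.

\begin{Lemma}\label{iter}
If $|y|=O(\eps\ell)$, then $\log(N\phi_{h^*}(y))=\gamma+o(1+\Gamma)$.
\end{Lemma}

\begin{proof}
Because $|\gamma|\le2\Gamma$, the functions in Proposition \ref{step} satisfy
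$$|f_\pm(y)-\gamma|\le\Big(1-\frac1{3k}\Big)|y-\gamma|+\frac{3\eta(1+\Gamma)}k .$$
Thus all iterates of $f_+$ and of $f_-$ starting from $y$ are $O(\eps\ell)$. After $h^*-1$ iterations they reach values $y_\pm$ with
$$|y_\pm-\gamma|\le\ell^{-2}|y-\gamma|+9\eta(1+\Gamma)=o(1+\Gamma).$$
Apply Proposition \ref{step} $h^*-1$ times. Since $h^*\lesssim1$, the total error is negligible. So $\phi_{h^*}(y)$ lies between $\phi_1(y_-)$ and $\phi_1(y_+)$, up to a negligible error. By Proposition \ref{first}, both equal $N^{-1}e^{\gamma+o(1+\Gamma)}$. This is at least $z^{-3\eps}/N$, so the error can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $x=x_{j_0+h^*}(T^*)$ and $\Omega^*=\{T^*<\zeta^*\}$. By (\ref{r1}), (\ref{share}) and (\ref{xS}), there is a constant $C_5$ such that $E[x;\Omega^*]\le z^{C_5\eps}/N$ and, on $\Omega^*$,
\begin{equation}\label{endb}
P(\Fix,\,\zeta=H\,|\,\F_{T^*})\le z^{C_5\eps}x,\qquad P(\Fix^c,\,\zeta=H\,|\,\F_{T^*})\le z^{C_5\eps}(1-x).
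\end{equation}
Let $L=C_5+5$.

For the upper bound, let $c=z^{L\eps}$. Then $\min\{1,z^{C_5\eps}x\}\le(1+z^{-\eps})\Phi_c(x)$. By Proposition \ref{zeta} and Lemma \ref{prem}, the probability of $\Fix\setminus\Omega^*$ is negligible. So by (\ref{endb}) and Lemma \ref{iter},
$$p_N\le N^{-1}e^{\gamma+o(1+\Gamma)}.$$

For the lower bound, let $c=z^{-2L\eps}$. If $1-x>z^{-L\eps}$, then $\Phi_c(x)\le z^{-L\eps}x$. If $1-x\le z^{-L\eps}$, then $\Phi_c(x)\le1$, and (\ref{endb}) gives
$$P(\Fix\,|\,\F_{T^*})\ge1-z^{-5\eps}-P(\zeta<H\,|\,\F_{T^*}).$$
Taking expectations on $\Omega^*$, we get
$$(1-z^{-5\eps})\,\phi_{h^*}(\log c)\le p_N+N^{-10}+z^{-5\eps}/N .$$
By Lemma \ref{iter}, the left-hand side equals $N^{-1}e^{\gamma+o(1+\Gamma)}$, which is at least $z^{-3\eps}/N$. Since $z^\eps\to\infty$, the last two terms on the right are of smaller order. Hence $p_N\ge N^{-1}e^{\gamma+o(1+\Gamma)}$, and the theorem follows.
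\end{proof}

\begin{thebibliography}{99}
\bibitem{bgpw21} F. Boenkost, A. Gonz\'alez Casanova, C. Pokalyuk, and A. Wakolbinger (2021). Haldane's formula in Cannings models: the case of moderately weak selection. {\it Electron. J. Probab.} {\bf 26}.
\bibitem{cey12} C. Cuthbertson, A. Etheridge, and F. Yu (2012). Fixation probability for competing selective sweeps. {\it Electron. J. Probab.} {\bf 17}.
\bibitem{df07} M. M. Desai and D. S. Fisher (2007). Beneficial mutation-selection balance and the effect of linkage on positive selection. {\it Genetics} {\bf 176}, 1759--1798.
\bibitem{dwf13} M. M. Desai, A. M. Walczak, and D. S. Fisher (2013). Genetic diversity and the structure of genealogies in rapidly adapting populations. {\it Genetics} {\bf 193}, 565--585.
\bibitem{dm11} R. Durrett and J. Mayberry (2011). Traveling waves of selective sweeps. {\it Ann. Appl. Probab.} {\bf 21}, 699--744.
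\bibitem{fis13} D. S. Fisher (2013). Asexual evolution waves: fluctuations and universality. {\it J. Stat. Mech.} P01011.
\bibitem{gd14} B. H. Good and M. M. Desai (2014). Deleterious passengers in adapting populations. {\it Genetics} {\bf 198}, 1183--1208.
\bibitem{gd16} B. H. Good and M. M. Desai (2016). Evolution of mutation rates in rapidly adapting asexual populations. {\it Genetics} {\bf 204}, 1249--1266.
\bibitem{grbhd12} B. H. Good, I. M. Rouzine, D. J. Balick, O. Hallatschek, and M. M. Desai (2012). Distribution of fixed beneficial mutations and the rate of adaptation in asexual populations. {\it Proc. Natl. Acad. Sci. USA} {\bf 109}, 4950--4955.
\bibitem{hal27} J. B. S. Haldane (1927). A mathematical theory of natural and artificial selection, Part V: selection and mutation. {\it Proc. Cambridge Philos. Soc.} {\bf 23}, 838--844.
\bibitem{hal18} O. Hallatschek (2018). Selection-like biases emerge in population models with recurrent jackpot events. {\it Genetics} {\bf 210}, 1053--1073.
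\bibitem{pit} F. Hermann, A. Gonz\'alez Casanova, R. Soares dos Santos, A. T\'obi\'as, and A. Wakolbinger (2024). From clonal interference to Poissonian interacting trajectories. Preprint.
\bibitem{kelly} M. Kelly (2013). Upper bound on the rate of adaptation in an asexual population. {\it Ann. Appl. Probab.} {\bf 23}, 1377--1408.
\bibitem{kim62} M. Kimura (1962). On the probability of fixation of mutant genes in a population. {\it Genetics} {\bf 47}, 713--719.
\bibitem{lam58} J. Lamperti (1958). An occupation time theorem for a class of stochastic processes. {\it Trans. Amer. Math. Soc.} {\bf 88}, 380--387.
\bibitem{nh13} R. A. Neher and O. Hallatschek (2013). Genealogies of rapidly adapting populations. {\it Proc. Natl. Acad. Sci. USA} {\bf 110}, 437--442.
\bibitem{ssml11} S. Schiffels, G. J. Sz\"oll\H{o}si, V. Mustonen, and M. L\"assig (2011). Emergent neutrality in adaptive asexual evolution. {\it Genetics} {\bf 189}, 1361--1375.
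\bibitem{schI} J. Schweinsberg (2017). Rigorous results for a population model with selection I: evolution of the fitness distribution. {\it Electron. J. Probab.} {\bf 22}.
\bibitem{schII} J. Schweinsberg (2017). Rigorous results for a population model with selection II: genealogy of the population. {\it Electron. J. Probab.} {\bf 22}. arXiv:1507.00394.
\bibitem{sgl97} P. D. Sniegowski, P. J. Gerrish, and R. E. Lenski (1997). Evolution of high mutation rates in experimental populations of {\it E. coli}. {\it Nature} {\bf 387}, 703--705.
\bibitem{yec10} F. Yu, A. Etheridge, and C. Cuthbertson (2010). Asymptotic behavior of the rate of adaptation. {\it Ann. Appl. Probab.} {\bf 20}, 978--1004.
\end{thebibliography}

\end{document}
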